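\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ma}{\mathbf{a}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Rankin--Selberg $L$-functions at special points]{A Short Proof of Subconvexity for Rankin--Selberg $L$-Functions at Special Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be Hecke--Maass cusp forms for $\SL_2(\Z)$ with spectral parameters $t_f$ and $t_g$, and put $T=t_f+t_g$. We give a short proof that
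\[
L(1/2+it,f\otimes g)\ll_\eps T^{1/2+\eps}|t|^{1/6}
\]
at the special points $t=\pm t_f\pm t_g$ with $|t|\geq 1$. At $t=t_f+t_g$ this replaces Ghosh's exponent $61/84$ by $2/3$. At $t=t_f-t_g\asymp T^\nu$ it improves his bounds and is subconvex for every $\nu>0$. The proof unfolds one Rankin--Selberg integral and applies van der Corput's method to one sum over a plane lattice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The functional equation of an automorphic $L$-function bounds its value at a point of the critical line by $C^{1/4+\eps}$, where $C$ is the analytic conductor at that point. This is the convexity bound, and the subconvexity problem asks for a smaller exponent. The problem tends to be hardest where $C$ is unusually small compared with the parameters of the forms involved. We treat such a case for the convolution of two Maass forms, both of which vary.

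\subsection{History of the problem}
When one of the two forms is fixed, subconvexity for $L(s,f\otimes g)$ in the archimedean aspects goes back to Sarnak \cite{Sar01}, with later work by Lau--Liu--Ye \cite{LLY06} and Jutila--Motohashi \cite{JM06}. Michel and Venkatesh \cite{MV10} proved subconvexity in all aspects of the varying form, and Humphries and Yang \cite{HY26} made the exponent explicit. For two varying forms we mention Hu--Michel--Nelson \cite{HMN22}, and the bounds at $s=1/2$ that Xu \cite{Xu25} and Wang \cite{Wa26} derive from short spectral moments.

The closest work is that of Ghosh \cite{Gh25}, who considered the special points $t=\pm t_f\pm t_g$ with $t_f,t_g\asymp T$. His main theorem is
\begin{equation}\label{G1}
L(1/2+it,f\otimes g)\ll_\eps T^{61/84+\eps},\qquad t=\pm(t_f+t_g).
\end{equation}
For $t=\pm(t_f-t_g)$ with $|t|\asymp T^\nu$ he also proved
\begin{equation}\label{G2}
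L(1/2+it,f\otimes g)\ll_\eps
\begin{cases}
T^{7/12+\nu/8+\eps}, & 2/3+\eps<\nu\leq 14/17,\\
T^{1/2+19\nu/84+\eps}, & 14/17\leq\nu\leq 1.
\end{cases}
\end{equation}
His argument uses the delta symbol, two Voronoi summations, stationary phase analysis, and a fourth moment bound for Hecke eigenvalues, and it treats five ranges of oscillation separately. We know of no other proof of \eqref{G1} or \eqref{G2}.

\subsection{Motivation and statements of results}
Our aim is a proof that needs none of these tools and has only one range. It also gives better exponents.

\begin{theorem}\label{T1}
Let $f$ and $g$ be Hecke--Maass cusp forms for $\SL_2(\Z)$ with Laplace eigenvalues $1/4+t_f^2$ and $1/4+t_g^2$, where $t_f,t_g>0$. Put $T=t_f+t_g$. For $t=\pm(t_f+t_g)$ we have
\[
L(1/2+it,f\otimes g)\ll_\eps T^{2/3+\eps}.
\]
\end{theorem}

\begin{theorem}\label{T2}
In the same notation, for $t=\pm(t_f-t_g)$ with $|t|\geq 1$ we have
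\[
L(1/2+it,f\otimes g)\ll_\eps T^{1/2+\eps}|t|^{1/6}.
\]
\end{theorem}

Theorem \ref{T1} implies \eqref{G1}, since $2/3=56/84$. For $|t|\asymp T^\nu$, Theorem \ref{T2} gives the exponent $1/2+\nu/6$. This is smaller than the two exponents in \eqref{G2} by $(2-\nu)/24$ and $5\nu/84$ respectively. If $t_f\asymp t_g$, the convexity bound at either point is $T^{1/2+\eps}|t|^{1/4}$, so Theorem \ref{T2} is subconvex for every $\nu>0$.

\begin{remark}
The ingredients of the proof have well-known sources. Attaching $n^{-it_f}$ to $\lambda_f(n)$ and $n^{-it_g}$ to $\lambda_g(n)$ is also the starting point of \cite{Gh25}, and such twisted coefficients were studied by Luo \cite{Luo95}. We write a sum of Hecke eigenvalues as a horocycle integral through the Kirillov model, as Blomer and Harcos \cite{BH08} do following Motohashi. Thickening a period in a direction in which the test vector varies slowly is a device familiar from Bernstein--Reznikov \cite{BR02}, Venkatesh \cite{Ve10} and Michel--Venkatesh \cite{MV10}; see also Jana--Nelson \cite{JN19}. Van der Corput's method was applied to Epstein zeta functions, and so to pointwise bounds for Eisenstein series, by Titchmarsh \cite{Ti34}, Blomer \cite{Bl20} and Nordentoft \cite{No21}. We use no subconvexity or sup-norm theorem from these papers. Our observation is that at the special points the thickening is so wide that a pointwise bound for an incomplete Eisenstein series already beats convexity.
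\end{remark}

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$ and $D=y\,d/dy$. The small number $\eps>0$ may change from line to line. A \emph{weight} is a smooth function $V$ supported in $[1/4,4]$ with $V^{(j)}\ll_j1$ for all $j\geq0$. Implied constants may depend on $\eps$, on orders of differentiation and on these derivative bounds, but never on $f$ or $g$. To prove both theorems at once, we write throughout
\begin{equation}\label{tdef}
t=r-r',\qquad r\in\{\pm t_f\},\quad r'\in\{\pm t_g\},\qquad |t|\geq1.
\end{equation}

\section{Preliminaries}

\subsection{Maass forms and Rankin--Selberg \texorpdfstring{$L$}{L}-functions}
For the full modular group one has $t_f>1$. The Hecke eigenvalues $\lambda_f(n)$ are real, and Iwaniec \cite[Lemma 1]{Iw92} proved that
\[
\sum_{n\leq x}\lambda_f(n)^2\ll_\eps t_f^{\eps}\,x\qquad(x>0).
\]
We write
\[
L(s,f\otimes g)=\sum_{n\geq1}\frac{\lambda_{f\otimes g}(n)}{n^s},\qquad
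\lambda_{f\otimes g}(n)=\sum_{m^2\ell=n}\lambda_f(\ell)\lambda_g(\ell).
\]
Iwaniec's bound and Cauchy's inequality give
\begin{equation}\label{RS}
\sum_{n\leq x}|\lambda_{f\otimes g}(n)|\ll T^\eps x\qquad(x>0),
\end{equation}
and the same holds for $f\otimes f$ and $g\otimes g$.

The gamma factor of $L(s,f\otimes g)$ is $\pi^{-2s}\prod_{\pm,\pm}\Gamma(\frac12(s+\delta\pm it_f\pm it_g))$ with $\delta\in\{0,1\}$. The completed function is entire, except for simple poles at $s=0,1$ when $f=g$. Under \eqref{tdef} the four numbers $|t\pm t_f\pm t_g|$ are $0$, $2t_f$, $2t_g$ and $2|t|$. Hence the analytic conductor at $1/2+it$ is
\begin{equation}\label{cond}
C\asymp t_ft_g|t|\leq T^2|t|.
\end{equation}

\subsection{The Kirillov model}
Let $G=\SL_2(\R)$ and $\Gamma=\SL_2(\Z)$, so that $\Gamma\backslash G=\mathrm{PGL}_2(\Z)\backslash\mathrm{PGL}_2(\R)$. Put
\[
\nn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
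\ma(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
The group $G$ acts on functions on $\Gamma\backslash G$ by right translation, written $\phi\mapsto\sigma\phi$, and its Lie algebra acts by differentiation.

Let $\pi_f$ be the space of smooth vectors in the representation generated by $f$. Its elements are bounded functions, and it is stable under both actions. We use the following standard facts; see \cite[\S\S2 and 4]{BH08} and \cite[\S\S4.1--4.4]{CPS90}.
\begin{itemize}
\item[(K1)] Each $\phi\in\pi_f$ has a Fourier expansion
\[
\phi(\nn(x)\ma(y))=\sum_{n\neq0}\frac{\lambda_f(|n|)}{|n|^{1/2}}\,W_\phi(ny)\,e(nx),
\]
where $W_\phi$ is a smooth function on $\R^\times$. Every function in $C_c^\infty(\R^\times)$ occurs as some $W_\phi$.
\item[(K2)] The norm defined by $\|\phi\|^2=\int_{\R^\times}|W_\phi(y)|^2\,dy/|y|$ is $G$-invariant.
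\end{itemize}

By (K1), the elements $X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ act on $W_\phi$ by $2\pi iy$ and $2D$. The Casimir operator $Z^2-2Z+4XY$ acts on $\pi_f$ by the scalar $-(1+4t_f^2)$. Solving for $Y$ gives
\begin{equation}\label{Y}
W_{Y\phi}=\frac{i}{2\pi y}\Big(\big(D-\tfrac12\big)^2+t_f^2\Big)W_\phi .
\end{equation}
The signs here matter. As a check, for the spherical vector $W=y^{1/2}K_{it_f}(2\pi y)$ the right side equals $2\pi iyW$, as it must because $X-Y$ annihilates that vector.

\subsection{Two facts from calculus}
The first is the second derivative test \cite[Lemma 4.4]{Ti86}, combined with one integration by parts. If $\theta$ is smooth and real with $|\theta''|\geq\lambda>0$ on a compact interval $I$, and $b\in C^1(\R)$ is supported in $I$, then
\begin{equation}\label{vdC}
\int b(v)e(\theta(v))\,dv\ll\lambda^{-1/2}\int|b'(v)|\,dv.
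\end{equation}

The second expresses a point value as an average. Fix $\omega\in C_c^\infty((-1,1))$ equal to $1$ near $0$, and put $\kappa_6(x)=\omega(x)\max(x,0)^5/5!$. The sixth distributional derivative of $\kappa_6$ is the Dirac mass at $0$ plus a smooth function, which we call $-\kappa_0$. Thus $\kappa_0,\kappa_6\in C^4(\R)$ are fixed functions supported in $[0,1]$, and every smooth function $p$ satisfies
\begin{equation}\label{point}
p(0)=\sum_{j\in\{0,6\}}\int\kappa_j(x)\,p^{(j)}(x)\,dx.
\end{equation}

\subsection{Initial setup and outline of the proof}
For a weight $V$ put
\[
S_V(N)=\sum_{n\geq1}\frac{\lambda_{f\otimes g}(n)}{n^{1+it}}\,V\Big(\frac nN\Big).
\]
By \eqref{RS} we have the trivial bound $S_V(N)\ll T^\eps$.

\begin{lemma}\label{AFE}
We have
\[
L(1/2+it,f\otimes g)\ll T^{1/2+\eps}+T^\eps\sup_{N,V}N^{1/2}|S_V(N)|,
\]
where $T\leq N\leq T^{1+\eps}|t|^{1/2}$ and $V$ runs over a family of weights supported in $[1/2,2]$.
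\end{lemma}

\begin{proof}
Fix a large $B$. The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK04} gives
\[
|L(1/2+it,f\otimes g)|\leq2\Big|\sum_{n\geq1}\frac{\lambda_{f\otimes g}(n)}{n^{1/2+it}}F(n)\Big|+|P|,
\qquad y^jF^{(j)}(y)\ll_{j,B}\Big(1+\frac y{\sqrt C}\Big)^{-B}.
\]
The polar term $P$ is present only if $f=g$. In that case $|t|=T$, and $P$ is exponentially small by Stirling's formula and the decay of the test function used there.

Now insert a smooth dyadic partition of unity. By \eqref{RS} and \eqref{cond}, the pieces with $N<T$ contribute $O(T^{1/2+\eps})$, and those with $N>T^{1+\eps}|t|^{1/2}$ contribute $O(1)$.
\end{proof}

\subsubsection{Sketch of the proof}
Put $A=N/T$. By (K1), $S_V(N)$ is essentially the integral of a product $\phi\overline\psi$ over a closed horocycle, where $\phi\in\pi_f$ and $\psi\in\pi_g$ have norm $O(1)$. At a special point we can choose these vectors so that the term $t_f^2$ in \eqref{Y}, and its analogue for $g$, cancel. Then $\phi\overline\psi$ varies slowly in the direction $Y$, and we may thicken the horocycle. This turns $S_V(N)$ into $A^{-1}\int_{\Gamma\backslash G}\phi\overline\psi E$, where $E(\sigma)$ is a sum of $v^{-2it}$ over the points $(u,v)$ of the lattice $\Z^2\sigma$ in a $1\times A$ box.

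The trivial bound $E\ll A$ corresponds to convexity. Van der Corput's method gives $E\ll A^{1/2}|t|^{1/6}$, so that $N^{1/2}S_V(N)\ll T^{1/2+\eps}|t|^{1/6}$. The bound for $E$ is worse for lattices with short vectors, but $|\phi|^2$ and $|\psi|^2$ give little mass to such lattices.

\section{Application of Rankin--Selberg unfolding}

Let $z_0=(0,1)$. The map $\sigma\mapsto z_0\sigma$ identifies $\nn(\R)\backslash G$ with $\R^2\setminus\{0\}$. We normalize the Haar measure on $G$ to be the product of $dx$ on $\nn(\R)$ and Lebesgue measure $dz$ on the quotient.

Let $\Phi$ be a bounded measurable function of compact support on $\R^2$, and let $\Psi$ be a bounded continuous function on $\Gamma\backslash G$. Define
\[
E_\Phi(\sigma)=\sum_{0\neq z\in\Z^2\sigma}\Phi(z),\qquad
R\Psi(z_0\sigma)=\sum_{m\geq1}\frac1{m^2}\int_0^1\Psi\big(\nn(x)\ma(m^2)\sigma\big)\,dx.
\]
Then $R\Psi$ is a well-defined function on $\R^2\setminus\{0\}$, and $R$ commutes with right translation.

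\begin{lemma}\label{unfold}
We have
\begin{equation}\label{U1}
\int_{\Gamma\backslash G}\Psi(\sigma)E_\Phi(\sigma)\,d\sigma=\int_{\R^2}\Phi(z)\,R\Psi(z)\,dz.
\end{equation}
Moreover, for $\phi\in\pi_f$, $\psi\in\pi_g$, $y>0$ and $\sigma\in G$,
\begin{equation}\label{U2}
R(\phi\overline\psi)\big(z_0\ma(y)\sigma\big)=\sum_{n\neq0}\frac{\lambda_{f\otimes g}(|n|)}{|n|}\,W_{\sigma\phi}(ny)\overline{W_{\sigma\psi}(ny)}.
\end{equation}
\end{lemma}

\begin{proof}
Each nonzero vector of $\Z^2$ is uniquely of the form $mz_0\gamma$ with $m\geq1$ and $\gamma\in\nn(\Z)\backslash\Gamma$. So the left side of \eqref{U1} equals
\[
\sum_{m\geq1}\int_{\R^2}\Phi(mz)\Psi_0(z)\,dz,\qquad\text{where}\quad\Psi_0(z_0\sigma)=\int_0^1\Psi(\nn(x)\sigma)\,dx.
\]
Replace $z$ by $z/m$ and use $z_0\ma(m^2)=z_0/m$ to obtain \eqref{U1}. Formula \eqref{U2} follows from (K1) and Parseval's identity. All sums and integrals converge absolutely, because $\Psi$, $\phi$ and $\psi$ are bounded.
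\end{proof}

We measure the crowding of the lattice $\Z^2\sigma$ by
\[
\rho(\sigma)=\#\{z\in\Z^2\sigma:\ 0<|z|\leq2\}.
\]

\begin{lemma}\label{mass}
For every $\phi$ in $\pi_f$ or $\pi_g$,
\[
\int_{\Gamma\backslash G}|\phi(\sigma)|^2\rho(\sigma)\,d\sigma\ll T^\eps\|\phi\|^2.
\]
\end{lemma}

\begin{proof}
Suppose that $\phi\in\pi_f$. We have $\rho=E_\Phi$, where $\Phi$ is the indicator function of the disc $|z|\leq2$. Use polar coordinates $z=z_0\ma(y)\sigma_\alpha$, where $\sigma_\alpha$ is the rotation through $\alpha$. Then $|z|=y^{-1/2}$ and $dz=\frac12y^{-2}\,dy\,d\alpha$. By Lemma \ref{unfold} with $g=f$, the integral equals
\begin{multline*}
\frac12\int_0^{2\pi}\int_{1/4}^\infty\sum_{n\neq0}\frac{\lambda_{f\otimes f}(|n|)}{|n|}\,|W_{\sigma_\alpha\phi}(ny)|^2\,\frac{dy}{y^2}\,d\alpha\\
=\frac12\int_0^{2\pi}\int_{\R^\times}|W_{\sigma_\alpha\phi}(y)|^2\Big(\frac1{|y|}\sum_{1\leq n\leq4|y|}\lambda_{f\otimes f}(n)\Big)\frac{dy}{|y|}\,d\alpha.
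\end{multline*}
The expression in parentheses is $O(T^\eps)$ by \eqref{RS}, and $\|\sigma_\alpha\phi\|=\|\phi\|$ by (K2).
\end{proof}

\section{Thickening the horocycle}

The next lemma is the step that exploits the special point.

\begin{lemma}\label{slow}
Let $V$ be a weight and let $M>0$. Choose $\phi\in\pi_f$ with $W_\phi(y)=y^{-ir}V(y/M)$ for $y>0$ and $W_\phi(y)=0$ for $y<0$. Then
\[
\|Y^l\phi\|\ll_l(T/M)^l\qquad(l\geq0).
\]
The same holds with $(g,r')$ in place of $(f,r)$.
\end{lemma}

\begin{proof}
Since $r^2=t_f^2$, we have
\[
\big(D-\tfrac12-ir\big)^2+t_f^2=\big(D-\tfrac12\big)\big(D-\tfrac12-2ir\big).
\]
Therefore \eqref{Y} gives
\[
W_{Y\phi}(y)=\frac TM\,y^{-ir}V^\sharp\Big(\frac yM\Big),\qquad
V^\sharp(y)=\frac i{2\pi Ty}\big(D-\tfrac12\big)\big(D-\tfrac12-2ir\big)V(y).
\]
As $|r|\leq T$, the function $V^\sharp$ is again a weight. Since $\|\phi\|\ll1$, the lemma follows by induction on $l$.
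\end{proof}

Now let $N\geq T$, and let $V$ be a weight supported in $[1/2,2]$. Fix a real weight $U$ equal to $1$ on $[1/2,2]$. Put
\[
A=N/T\geq1,\qquad M=T/A,\qquad\text{so that}\quad N=MA^2.
\]
For $j\in\{0,6\}$ let $V_j=D^jV$. By (K1) there are $\phi_j\in\pi_f$ and $\psi\in\pi_g$ such that
\[
W_{\phi_j}(y)=y^{-ir}V_j(y/M),\qquad W_\psi(y)=y^{-ir'}U(y/M)\qquad(y>0),
\]
with both functions vanishing for $y<0$. Put $\Psi_j=\phi_j\overline\psi$. Leibniz's rule, Cauchy's inequality and Lemmas \ref{mass} and \ref{slow} give, for $0\leq k\leq6$,
\begin{equation}\label{L1}
\int_{\Gamma\backslash G}|Y^k\Psi_j(\sigma)|\,\rho(\sigma)\,d\sigma\ll T^\eps\sum_{l=0}^k\|Y^l\phi_j\|\,\|Y^{k-l}\psi\|\ll T^\eps A^k.
\end{equation}

\begin{proposition}\label{identity}
There are fixed functions $w_{jk}\in C^4(\R^2)$, supported in $[0,1]\times[1/2,1]$, such that
\[
S_V(N)=\frac1A\sum_{j,k\in\{0,6\}}A^{-k}\int_{\Gamma\backslash G}Y^k\Psi_j(\sigma)\,E_{\Phi_{jk}}(\sigma)\,d\sigma,
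\]
where $\Phi_{jk}(u,v)=v^{-2it}w_{jk}(u,v/A)$.
\end{proposition}

\begin{proof}
For $v>0$ we have $(0,v)=z_0\ma(v^{-2})$. Hence \eqref{U2} and $t=r-r'$ give
\[
R\Psi_j(0,v)=v^{2it}S_{V_j}(Mv^2).
\]
Apply \eqref{point} to $p(x)=S_V(Ne^{-x})$, for which $p^{(j)}(x)=S_{V_j}(Ne^{-x})$. Substituting $v=Ae^{-x/2}$, so that $Mv^2=Ne^{-x}$, we obtain
\[
S_V(N)=\sum_{j\in\{0,6\}}\int_0^\infty\kappa_j\Big(2\log\frac Av\Big)\,v^{-2it}\,R\Psi_j(0,v)\,\frac{2\,dv}v.
\]
Next apply \eqref{point} to $p(x)=R\Psi_j(xv/A,v)$. Since $(xv/A,v)=(0,v)\exp(xY/A)$ and all the functions $Y^k\Psi_j$ are bounded, we have
\[
p^{(k)}(x)=A^{-k}R(Y^k\Psi_j)(xv/A,v).
\]
Substituting $u=xv/A$ gives
\[
R\Psi_j(0,v)=\sum_{k\in\{0,6\}}A^{-k}\int\kappa_k\Big(\frac{Au}v\Big)\,R(Y^k\Psi_j)(u,v)\,\frac{A\,du}v.
\]
Put $w_{jk}(u,v)=2v^{-2}\kappa_j(-2\log v)\kappa_k(u/v)$ for $v>0$, and extend it by zero. This function has the stated smoothness and support, and we have shown that
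\[
S_V(N)=\frac1A\sum_{j,k\in\{0,6\}}A^{-k}\int_{\R^2}\Phi_{jk}(z)\,R(Y^k\Psi_j)(z)\,dz.
\]
The proposition now follows from \eqref{U1}.
\end{proof}

\section{Cauchy and Poisson on the lattice sum}

It remains to bound the incomplete Eisenstein series pointwise. The argument is the usual proof of Weyl's bound for $\zeta(s)$, with a plane lattice in place of $\Z$.

\begin{proposition}\label{weyl}
Fix $w\in C^4(\R^2)$ supported in $[0,1]\times[1/2,1]$. Let $A\geq1$ and $|t|\geq1$, and put $\Phi(u,v)=v^{-2it}w(u,v/A)$. Then, uniformly for $\sigma\in G$,
\[
E_\Phi(\sigma)\ll_w\rho(\sigma)\big(A^{1/2}|t|^{1/6}+A|t|^{-1/6}\big).
\]
\end{proposition}

\begin{proof}
Write $\Lambda=\Z^2\sigma$, $\rho=\rho(\sigma)$ and $E=E_\Phi(\sigma)$. Minkowski's theorem gives $\rho\geq1$. Taking differences, we see that every unit square contains at most $1+\rho\leq2\rho$ points of $\Lambda$. The same is true of the dual lattice $\Lambda^*$, which is $\Lambda$ rotated through a right angle.

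\emph{Cauchy's inequality.} Put $H=A|t|^{-1/3}\leq A$. Then
\[
E=\frac1H\int_{-A}^{A}\sum_{\substack{(u,v)\in\Lambda\\ x<v\leq x+H}}\Phi(u,v)\,dx.
\]
Apply Cauchy's inequality in $x$ and open the square. Two points that differ by $h=(h_1,h_2)$ occur together for a set of $x$ of measure $\max(H-|h_2|,0)$. Hence
\begin{equation}\label{diff}
|E|^2\leq\frac{2A}H\sum_{\substack{h\in\Lambda\\|h_1|\leq1,\ |h_2|\leq H}}|\mathcal C(h)|,\qquad
\mathcal C(h)=\sum_{z\in\Lambda}\Phi(z+h)\overline{\Phi(z)}.
\end{equation}
There are $O(\rho)$ terms with $|h_2|\leq1$, and for these we use the trivial bound $\mathcal C(h)\ll\rho A$.

\emph{Poisson summation.} Let $1<|h_2|\leq H$, and put $\mu=|th_2|/A^2$. The summand of $\mathcal C(h)$ is $b(u,v)e(\theta(v))$, where
\[
b(u,v)=w\Big(u+h_1,\frac{v+h_2}A\Big)\overline{w\Big(u,\frac vA\Big)},\qquad
\theta(v)=-\frac t\pi\log\Big(1+\frac{h_2}v\Big).
\]
On the support of $b$, the variable $v$ lies in the interval where both $v$ and $v+h_2$ belong to $[A/2,A]$. On that interval the mean value theorem gives
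\[
|\theta^{(j)}(v)|\asymp\mu A^{1-j}\qquad(j=1,2,3).
\]
The summand is $C^4$ with compact support, so Poisson summation applies. After integrating by parts twice in $u$, it gives
\[
\mathcal C(h)=\sum_{(\xi,\eta)\in\Lambda^*}\frac1{1+4\pi^2\xi^2}\int_0^1e(-\xi u)\int b_1(u,v)\,e(\theta(v)-\eta v)\,dv\,du.
\]
Here $b_1=(1-\partial_u^2)b$ satisfies $\partial_v^jb_1\ll A^{-j}$ for $j\leq2$.

By \eqref{vdC}, the $v$-integral is always $O((A/\mu)^{1/2})$. Suppose that $|\eta|\geq K(1+\mu)$ for a large absolute constant $K$. Then $|\theta'-\eta|\geq|\eta|/2$, and two integrations by parts show that the $v$-integral is $O(A(A|\eta|)^{-2})=O(\eta^{-2})$. Summing over $\Lambda^*$ one unit square at a time, we obtain
\[
\mathcal C(h)\ll\rho\Big((1+\mu)\Big(\frac A\mu\Big)^{1/2}+1\Big)
\ll\rho\Big(\frac{|th_2|^{1/2}}{A^{1/2}}+\frac{A^{3/2}}{|th_2|^{1/2}}\Big).
\]

\emph{Summation over $h$.} In \eqref{diff} there are $O(\rho)$ vectors $h$ with $h_2$ in any given unit interval. Therefore
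\[
|E|^2\ll\rho^2\,\frac AH\Big(A+\frac{|t|^{1/2}H^{3/2}}{A^{1/2}}+\frac{A^{3/2}H^{1/2}}{|t|^{1/2}}\Big)
\ll\rho^2\big(A|t|^{1/3}+A^2|t|^{-1/3}\big).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Let $N$ and $V$ be as in Lemma \ref{AFE}, and let $A=N/T$. Insert Proposition \ref{weyl} into Proposition \ref{identity} and apply \eqref{L1}. This gives
\[
S_V(N)\ll T^\eps\big(A^{-1/2}|t|^{1/6}+|t|^{-1/6}\big).
\]
Since $N=AT$ and $N\leq T^{1+\eps}|t|^{1/2}$, it follows that
\[
N^{1/2}S_V(N)\ll T^{1/2+\eps}\big(|t|^{1/6}+|t|^{1/12}\big).
\]
Lemma \ref{AFE} now yields
\[
L(1/2+it,f\otimes g)\ll_\eps T^{1/2+\eps}|t|^{1/6}
\]
for every $t$ as in \eqref{tdef}. The choice $(r,r')=\pm(t_f,-t_g)$, for which $|t|=T$, gives Theorem \ref{T1}. The choice $(r,r')=\pm(t_f,t_g)$ gives Theorem \ref{T2}.\qed

\end{document}
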